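\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slN}{\mathfrak{sl}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\rCKh}{\widetilde{\CKh}}
\newcommand{\rKh}{\widetilde{\Kh}}
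\newcommand{\rKR}{\widetilde{\KR}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}

\title{Splittings of equivariant Khovanov--Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when unreduced $\gl_N$ link homology splits into copies of the reduced theory. We give (i) splittings of the $U(N-1)$- and $U(1)^N$-equivariant complexes, for every $N$, over subrings that cannot be enlarged, (ii) a classification of the non-negatively graded theories that split over their whole ground ring, and (iii) a proof that, for $N=2$, the subring $\Z[h^2]$ of Khovanov and Sano contains every subring over which the splitting holds. In particular, $\slN_N$ homology in characteristic $p$ splits for all links if and only if $N$ is a power of $p$. This settles a question of Wang.
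\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The $\gl_N$ homology of a pointed link \cite{KR08} has an unreduced and a reduced version. The Euler characteristic of the first is that of the second multiplied by the value of the unknot, but the homology itself usually does not factor in this way. It is known to split into copies of the reduced homology in the following cases:
\begin{itemize}
\item Khovanov homology over $\F_2$, by Shumakovitch \cite{Shu14}, and its deformation over $\F_2[h]$, by Wigderson \cite{Wig16};
\item $\slN_p$ homology over a ring of prime characteristic $p$, by Wang \cite{Wan21};
\item $U(1)$-equivariant Khovanov homology over $\Z[h]$ after restricting scalars to $\Z[h^2]$, and $U(1)\times U(1)$-equivariant Khovanov homology after restricting scalars to $\Z$, by Khovanov and Sano \cite{KS25}.
\end{itemize}
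Wang also showed that $\slN_N$ homology does not split if the characteristic does not divide $N$, and left open whether it splits whenever the characteristic divides $N$ \cite[Remark 1.2]{Wan21}.

We extend the theorems of Khovanov and Sano to all $N$ and show that the results are sharp. A theory over a ring $S$ is specified by a monic polynomial $f\in S[T]$ of degree $N$, its \textit{potential}. We prove the following.
\begin{enumerate}[label=(\roman*)]
\item The $U(N-1)$-equivariant complex splits into $N$ copies of the reduced complex over the ring $\Lambda$ of translation invariant symmetric polynomials in $N$ variables. Over $\Lambda$, the reduced complex is also independent of the base point (Theorem~\ref{thm:split}). For $N=2$ we have $\Lambda=\Z[h^2]$.
\item The $U(1)^N$-equivariant complex splits over the ring of all symmetric polynomials, for a base point of any color (Theorem~\ref{thm:torus}). Neither this subring nor $\Lambda$ can be enlarged, already for the uncolored trefoil (Theorem~\ref{thm:maximal}).
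\item Let $S\neq0$ be non-negatively graded and let $f$ be homogeneous with $f(0)=0$. The uncolored theory splits over $S$ for all links if and only if $f(T+T')=f(T)+f(T')$. The same holds for color $N-1$, and for the colors $2,\dots,N-2$ no such theory splits (Theorem~\ref{thm:classification}). In particular, $\slN_N$ homology over a ring $S\ne0$ splits if and only if $N=p^r$ and $pS=0$ for a prime $p$ (Corollary~\ref{cor:wang}).
\item For $N=2$, the $U(1)$-equivariant homology of every knot splits over a subring of $\Z[h]$ if and only if that subring lies in $\Z[h^2]$ (Theorem~\ref{thm:largest}).
\end{enumerate}

The splittings in (i) and (iii) come from translating all variables at once (Sections~\ref{sec:translation} and~\ref{sec:splitting}). The infinitesimal form of this symmetry is Wang's operator $\nabla$ \cite{Wan21}, which is part of the Lie algebra actions of Qi, Robert, Sussan and Wagner \cite{QRSW23} and of Gu\'erin and Roz \cite{GR26}. Shifting a potential by a scalar is also familiar \cite{Kho06,LL16}. Here we shift it by the dot at the base point. For $N=2$ this recovers Naot's description of the universal complex in terms of the reduced one \cite{Nao06}, \cite[Section 1.2]{ILM21}.

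The obstructions in (ii) and (iii) come from a formula for the top homology of the torus knots $T(n,n+1)$ (Section~\ref{sec:obstructions}). For $n=2$ it is part of Wang's computation for the colored trefoil \cite{Wan22}. For general $n$ we use the fact that one end of the complex of a long twist is built from a single web, as in the work of Abel and Hogancamp \cite{AH17}.

Finally, Section~\ref{sec:rasmussen} derives (iv) from the existence of a knot whose Rasmussen invariants over $\F_3$ and $\Q$ differ. That is a published computer calculation, and it is the only one we use. For $N\geq 3$ we prove that $\Lambda$ is maximal, but we do not prove the stronger statement analogous to (iv); see Question~\ref{q:largest}.

\subsection*{Preliminaries}

We use the foam model of colored $\gl_N$ homology over $\Z$ \cite{QR16,RW20,ETW18}; see \cite[Section 2]{Wan22} for an exposition. Fix $N\geq2$. All rings are commutative, and overall grading shifts are suppressed. With $\deg a_i=2$, put
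\[
P=\Z[a_1,\dots,a_N],\qquad R=P^{\fS_N},\qquad A_k=P^{\fS_k\times\fS_{N-k}}.
\]
A homomorphism $R\to S$ is the same as a potential $f\in S[T]$, the image of $\prod_i(T-a_i)$. A homomorphism $A_k\to S$ is the same as a potential $f$ together with a monic divisor $g$ of degree $k$, the image of $\prod_{i\leq k}(T-a_i)$. The ring $A_k$ is graded free of rank $\binom Nk$ over $R$, and $P$ is graded free over $A_k$.

A facet of color $k$ may be decorated by an element of $\Sym_k$, the ring of symmetric polynomials in $k$ variables. We need the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item A closed decorated foam $\Sigma$ has an evaluation
\[
\langle\Sigma\rangle=\sum_c\pm\frac{\Pi(\Sigma,c)}{Q(\Sigma,c)}\in R.
\]
Here a coloring $c$ assigns to each facet a subset of $\{a_1,\dots,a_N\}$, and $\Pi(\Sigma,c)$ is the product of the decorations evaluated on these subsets. The sign and $Q(\Sigma,c)$ do not depend on the decorations, and $Q(\Sigma,c)$ is a Laurent monomial in the differences $a_i-a_j$. The state space $\mcF(\Gamma)$ of a closed web is the $R$-span of the decorated foams $\varnothing\to\Gamma$, modulo the combinations all of whose closures evaluate to zero. It is a finitely generated graded free $R$-module.

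\item Merge and split vertices are associative up to isomorphism. A circle of color $k$ has state space $A_k$, and adding such a circle tensors a state space with $A_k$ over $R$. Replacing part of an edge of color $a+b$ by two parallel edges of colors $a,b$ extends scalars from $\Sym_{a+b}$ to $\Sym_a\otimes\Sym_b$. Inserting into an edge of color $k$ a digon with oppositely oriented sides of colors $N$ and $N-k$ gives an isomorphic web.

\item A crossing is assigned a bounded complex of webs whose differentials are undecorated foams. If one strand has color $N$, the complex is a single web, which does not depend on the sign of the crossing. If the colors satisfy $a+b\leq N$, one end of the complex is the web which merges the two strands into an edge of color $a+b$ and splits it again. We call the crossing \textit{positive} if this web is the last term, and we then place it in homological degree $0$.\footnote{For $N=2$ these are the positive crossings in Khovanov's convention. With the opposite convention, used in \cite{Wan21,Wan22}, the torus knots below should be replaced by their mirror images.}

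\item The complex of a knotted web diagram is invariant, up to homotopy equivalence and shifts, under Reidemeister moves, \textit{fork slides} (moving a vertex over or under a strand) and \textit{twists} (removing a crossing between the two thin edges of a vertex). These equivalences are local, so they commute with decorations placed outside the move. For positive crossings between upward strands of total color at most $N$, fork slides and twists involve no homological shift.\footnote{Compare \cite{HRW21}. The shift can be read off after inverting the $a_i-a_j$: a positive crossing whose strands carry the sets of roots $I,J$ has its homology in degree $-|I\cap J|$.}

\item The same decoration placed on a strand before and after a crossing gives homotopic chain maps.
\end{enumerate}

Let $C(D)$ be the complex of $R$-modules of a colored link diagram $D$. A base point $z$ of color $k$ makes it a complex of $A_k$-modules. These modules are free, by the Auslander--Buchsbaum formula applied after tensoring with each field, since they are free over $R$ and $A_k$ is a polynomial ring finite over $R$.

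Base points $z_1,\dots,z_r$ of colors $k_1,\dots,k_r$ give an action of $\mcA=A_{k_1}\otimes_R\dots\otimes_RA_{k_r}$. A homomorphism $\mcA\to S$ is a potential $f$ with monic divisors $g_1,\dots,g_r$, and we write
\[
C_S(D;f,g_1,\dots,g_r):=C(D)\otimes_{\mcA}S.
\]
The cases $r=0$ and $r=1$ are the \textit{unreduced} and the \textit{reduced} complex,
\[
C_f(D):=C(D)\otimes_RS,\qquad \rC_{f,g}(D,z):=C(D)\otimes_{A_k}S.
\]
The ring $B_f:=A_k\otimes_RS$ is the homology of the unknot of color $k$, and it acts on $C_f(D)$ through $z$.

For $k=1$ we have $B_f=S[X]/(f(X))$, where $X$ acts as the dot $x_z$. If $f(0)=0$, we write $\rC_f(D,z)$ for $\rC_{f,T}(D,z)=C_f(D)/x_zC_f(D)$. By freeness, this is isomorphic to the image of $f(x_z)/x_z$, which is the definition used in \cite{Wan21,KS25}. For $f=T^N$ the two homologies are the usual $\slN_N$ homologies $\KR_N(L;S)$ and $\rKR_N(L,z;S)$.

\section{Translations}
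\label{sec:translation}

\subsection{The automorphism \texorpdfstring{$\tau$}{tau}}

Let $u$ be a variable of degree $2$. On $R[u]$, $A_k[u]$ and $\Sym_k[u]$, let $\tau$ be the ring automorphism that fixes $u$ and adds $u$ to every other variable. It sends the universal polynomials $f(T)$ and $g(T)$ to $f(T-u)$ and $g(T-u)$.

\begin{prop}
\label{prop:tau}
For every colored link diagram $D$ there is a degree preserving chain automorphism $\tau$ of $C(D)[u]$ such that
\[
\tau(av)=\tau(a)\tau(v)
\]
for all $v\in C(D)[u]$, whenever $a$ lies in $R[u]$ or in the ring $A_k[u]$ of a base point.
\end{prop}

\begin{proof}
Let $\tau$ act on an $R[u]$-linear combination of decorated foams by acting on the coefficients and on all decorations. This is a bijection compatible with the composition of foams. The denominators in (F1) are fixed by $\tau$, so
\[
\langle\tau\Sigma\rangle=\tau\langle\Sigma\rangle
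\]
for closed foams. If all closures of $v$ evaluate to zero, then for every closing foam $w$ we get $\langle w\circ\tau v\rangle=\tau\langle\tau^{-1}w\circ v\rangle=0$. The same holds for $\tau^{-1}$, so $\tau$ descends to an automorphism of $\mcF(\Gamma)[u]$. It commutes with the maps induced by undecorated foams, and hence with the differential by (F3). The formula holds because $A_k$ is generated by $R$ and the decorations at the base point.
\end{proof}

\begin{remark}
\label{rem:khovanov}
For $N=2$ one may also work directly with Khovanov's complex for the Frobenius algebra $\Z[h,t][X]/(X^2-hX-t)$. The substitution
\[
X\mapsto X+u,\qquad h\mapsto h+2u,\qquad t\mapsto t-hu-u^2
\]
preserves the relation and commutes with the counit. So Proposition~\ref{prop:tau} and its formal consequences hold for that complex too. Setting $u=-h$ gives the involution $\widehat\sigma$ of \cite{KS25}.
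\end{remark}

\subsection{Change of potential}

\begin{prop}
\label{prop:shift}
For every $b\in S$ there is an isomorphism of complexes of $S$-modules
\[
C_S(D;f,g_1,\dots,g_r)\cong C_S\bigl(D;f(T+b),g_1(T+b),\dots,g_r(T+b)\bigr).
\]
It is graded if $S$ is graded, the polynomials are homogeneous and $\deg b=2$.
\end{prop}

\begin{proof}
Let $\phi\colon\mcA[u]\to S$ be given by the polynomials on the right and by $u\mapsto b$. The restriction of $\phi\circ\tau$ to $\mcA$ is then given by the polynomials on the left. By Proposition~\ref{prop:tau},
\[
\tau\otimes1\colon C(D)[u]\otimes_{\phi\circ\tau}S\longrightarrow C(D)[u]\otimes_\phi S
\]
is a well-defined isomorphism.
\end{proof}

We apply this over the ring $B_f$, with $b=X$.

\begin{cor}
\label{cor:shift}
Let $z,z'$ be base points of color $1$. There are isomorphisms of complexes of $B_f$-modules
\begin{align}
C_f(D)&\cong C_{B_f}\bigl(D;f(T+X),T\bigr),\label{eq:one}\\
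\rC_f(D,z)&\cong C_{B_f}\bigl(D;f(T+X),T+X,T\bigr).\label{eq:two}
\end{align}
In \eqref{eq:one}, $X$ acts on the left as $x_z$. In \eqref{eq:two}, we assume $f(0)=0$, and $X$ acts on the left as $x_{z'}$.
\end{cor}

\begin{proof}
By associativity of the tensor product, the left hand sides are $C_{B_f}(D;f,T-X)$ and $C_{B_f}(D;f,T,T-X)$.
\end{proof}

\section{Reduced theories and splitting}
\label{sec:splitting}

\subsection{The \texorpdfstring{$U(N-1)$}{U(N-1)}-equivariant theory}

This theory is given by the generic potential with a root at $0$:
\[
R_c=\Z[c_1,\dots,c_{N-1}],\qquad f_c=T^N+c_1T^{N-1}+\dots+c_{N-1}T,\qquad\deg c_i=2i.
\]
We write $C_c$, $\rC_c$, $B_c$ for the associated objects, with a base point of color $1$. Embed $R_c$ in $P$ by $f_c=\prod_i(T-(a_i-a_1))$. The translation invariant elements of $P$ form the ring $P^\tau=\Z[a_2-a_1,\dots,a_N-a_1]$, and $R_c=(P^\tau)^{\fS_{N-1}}$. Define
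\[
\Lambda:=(P^\tau)^{\fS_N}\subset R_c.
\]
For $N=2$, with $h=-c_1$, we have $R_c=\Z[h]$ and $\Lambda=\Z[h^2]$.

The polynomial $f_c(T+X)\in B_c[T]$ vanishes at $0$ and at $-X$. Hence there is a graded ring endomorphism $\rho$ of $B_c$ with
\[
\rho(f_c)(T)=f_c(T+X),\qquad\rho(X)=-X,
\]
where $\rho$ is applied to the coefficients of $f_c$. Applying it twice gives the identity. It fixes $\Lambda$ pointwise, since an element of $\Lambda$ takes the same value on $f_c(T)$ and on $f_c(T+X)$.

\begin{thm}
\label{thm:split}
Let $z$ be a base point of color $1$ on a colored link diagram $D$. There is a $\rho$-semilinear isomorphism of graded complexes
\[
C_c(D)\cong\rC_c(D,z)\otimes_{R_c}B_c.
\]
In particular, over $\Lambda$ we have
\[
C_c(D)\cong\bigoplus_{i=0}^{N-1}q^{2i}\,\rC_c(D,z).
\]
If $z'$ is another base point of color $1$, then $\rC_c(D,z)\cong\rC_c(D,z')$ over $\Lambda$.
\end{thm}

\begin{proof}
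The pair $(f_c(T+X),T)$ is the image of $(f_c,T)$ under $\rho$. So the right hand side of \eqref{eq:one} is the base change along $\rho$ of
\[
C_{B_c}(D;f_c,T)=\rC_c(D,z)\otimes_{R_c}B_c.
\]
This proves the first statement. The second follows because $B_c$ has the basis $1,X,\dots,X^{N-1}$ over $R_c$. Likewise, the right hand side of \eqref{eq:two} is the base change along $\rho$ of $C_{B_c}(D;f_c,T-X,T)=\rC_c(D,z')$.
\end{proof}

\subsection{The \texorpdfstring{$U(1)^N$}{U(1)xN}-equivariant theory}

This theory is given by the inclusions $R\subset A_k\subset P$. Write $C_a(D)=C(D)\otimes_RP$ and $\rC_a(D,z)=C(D)\otimes_{A_k}P$.

\begin{thm}
\label{thm:torus}
For a base point $z$ of any color $k$, there is an isomorphism of graded complexes of $R$-modules
\[
C_a(D)\cong\rC_a(D,z)\otimes_RA_k.
\]
Thus $C_a(D)$ splits over $R$ into $\binom Nk$ shifted copies of $\rC_a(D,z)$.
\end{thm}

\begin{proof}
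Write $P\cong A_k\otimes_\Z M$ as a graded $A_k$-module, with $M$ a graded free abelian group. Over $R$ we have $\rC_a(D,z)\cong C(D)\otimes_\Z M$ and $C_a(D)\cong C(D)\otimes_RA_k\otimes_\Z M$.
\end{proof}

\subsection{Additive potentials}

A polynomial $f=\sum_ib_iT^i$ is \textit{additive} if $f(T+T')=f(T)+f(T')$. Equivalently,
\begin{equation}
\label{eq:additive}
b_0=0\qquad\text{and}\qquad\binom ijb_i=0\quad\text{for all }0<j<i.
\end{equation}
For $i\geq2$, the greatest common divisor of the $\binom ij$ with $0<j<i$ is $p$ if $i$ is a power of the prime $p$, and is $1$ otherwise. So a potential over $S\neq0$ is additive if and only if, for some prime $p$,
\[
N=p^r,\qquad pS=0,\qquad f=T^{p^r}+b_{p^{r-1}}T^{p^{r-1}}+\dots+b_pT^p+b_1T.
\]

\begin{prop}
\label{prop:additive}
Let $f$ be additive and let $z,z'$ be base points of color $1$. Then
\[
C_f(D)\cong\rC_f(D,z)\otimes_SB_f\quad\text{over }B_f,\qquad\rC_f(D,z)\cong\rC_f(D,z')\quad\text{over }S.
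\]
The second isomorphism carries $x_{z'}$ to $-x_z$. Both are graded if $f$ is homogeneous.
\end{prop}

\begin{proof}
In $B_f[T]$ we have $f(T+X)=f(T)+f(X)=f(T)$. Now apply Corollary~\ref{cor:shift}.
\end{proof}

The theorems of Shumakovitch, Wigderson and Wang correspond to the potentials $T^2$, $T^2+hT$ and $T^p$.

\section{Torus knots and obstructions}
\label{sec:obstructions}

\subsection{Top homology}

Fix $n\geq2$ and $k\geq1$ with $nk\leq N$. We consider positive braids on $n$ strands of color $k$, and denote the half twist by $\Delta=\Delta_n$. By (F3), the complex $[\beta]$ of a positive braid lies in degrees $\leq0$. Let $I_n\subset A_k$ be the ideal generated by the coefficients of the remainder of $f$ on division by $g^n$, where $(f,g)$ is the universal pair. A homomorphism $A_k\to S$ kills $I_n$ exactly when $g^n$ divides $f$ in $S[T]$.

\begin{thm}
\label{thm:top}
Let $\gamma$ be a positive braid such that the closure $D$ of $\Delta^2\gamma$ is a knot. Then
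\[
H^0(C(D))\cong A_k/I_n
\]
as $A_k$-modules. This applies in particular to the torus knot $T(n,n+1)$, for which $\gamma=\sigma_1\cdots\sigma_{n-1}$.
\end{thm}

Since $H^0$ is a cokernel, it commutes with base change. The theorem therefore gives the top homology of every unreduced and reduced theory.

Let $W=W_n$ be the web which merges all $n$ strands into one edge of color $nk$ and then splits that edge into $n$ strands again. We write stacking of complexes of webs as a product. We say that a complex \textit{ends in} a web $V$ if it is homotopy equivalent to a bounded complex in degrees $\leq0$ whose term of degree $0$ is $V$.

\begin{lem}
\label{lem:ends}
For every positive braid $\gamma$, we have $[\gamma]W\simeq W\simeq W[\gamma]$, and $[\Delta\gamma]$ ends in $W$.
\end{lem}

\begin{proof}
By associativity, any two adjacent strands of $W$ may be taken to meet at a common vertex. The first statement then follows by removing the crossings of $\gamma$ one at a time with twists.

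Suppose that $Y$ ends in $V$, that $Z$ lies in degrees $\leq0$, and that $VZ$ ends in $V'$. Then $YZ$ ends in $V'$. Indeed, $YZ$ is equivalent to the cone of a map to $VZ$ from a complex in degrees $\leq0$, and that complex contributes only to the negative degrees of the cone.

By this observation and the first statement, it remains to show that $[\Delta_n]$ ends in $W_n$. We use induction on $n$, the case of one strand being trivial. Write $\Delta_n=(\Delta_{n-1}\sqcup1)\,\sigma_{n-1}\cdots\sigma_1$. By the observation, it is enough to show that
\[
(W_{n-1}\sqcup1)\,[\sigma_{n-1}\cdots\sigma_1]
\]
ends in $W_n$. Slide the split vertices of $W_{n-1}$ past the last strand. This leaves a single positive crossing, with colors $(n-1)k$ and $k$. By (F3) and associativity, the last term of the resulting complex is $W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Put $\beta_1=\Delta$ and $\beta_2=\Delta\gamma$. By Lemma~\ref{lem:ends}, choose complexes $Y_i\simeq[\beta_i]$ in degrees $\leq0$ with $Y_i^0=W$. Let $\cl$ denote closing up and applying $\mcF$. Then
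\[
H^0(C(D))\cong E/(J_1+J_2),\qquad E=\cl(WW),
\]
where $J_1$ and $J_2$ are the images of $\cl(Y_1^{-1}W)$ and $\cl(WY_2^{-1})$.

Let $Q=P^{(\fS_k)^n\times\fS_{N-nk}}$. This is the universal ring for tuples $(f,g_1,\dots,g_n)$, with each $g_i$ monic of degree $k$, such that $g_1\cdots g_n$ divides $f$. The closure of $W$ is a circle of color $nk$ that splits once into $n$ parallel edges, and in the closure of $WW$ this happens twice. By (F2),
\[
\cl(W)\cong Q,\qquad E\cong Q\otimes_{A_{nk}}Q.
\]
The two factors act by decorations on the closing arcs and on the edges between the two copies of $W$. Denote the corresponding polynomials by $g_i$ and $g_i'$. These decorations lie outside $Y_1$ and $Y_2$, so $J_1$ and $J_2$ are ideals.

Let $w_1$ be the permutation of $\beta_1$, and let $J_1'$ be the ideal which identifies $g_i$ with $g'_{w_1(i)}$ for all $i$. We have
\[
E/J_1\cong H^0(\cl([\beta_1]W)).
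\]
By (F5), this gives $J_1'\subset J_1$. By Lemma~\ref{lem:ends}, it also gives $E/J_1\cong\cl(W)\cong Q$ as $R$-modules. Since $E/J_1'\cong Q$, the map $E/J_1'\to E/J_1$ is a surjection between free $R$-modules of the same finite rank. Hence $J_1=J_1'$.

In the same way, $J_2$ is the ideal which identifies the polynomials at the two ends of each strand of $\beta_2$. The closure is a knot, so $J_1+J_2$ identifies all the $g_i$ and $g_i'$ with one polynomial $g$. The quotient is thus the universal ring for pairs $(f,g)$ such that $g^n$ divides $f$, which is $A_k/I_n$.
\end{proof}

For $k=1$, write $f=\sum_ib_iT^i$ and $f(X+T)=\sum_jf^{[j]}(X)T^j$. If $b_0=0$, the top unreduced and reduced homologies of $T(n,n+1)$, for $2\leq n\leq N$, are
\begin{equation}
\label{eq:top}
B_f\big/\bigl(f^{[1]}(X),\dots,f^{[n-1]}(X)\bigr)\qquad\text{and}\qquad S/(b_1,\dots,b_{n-1}).
\end{equation}

\begin{ex}
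Take $N=4$, $k=n=2$ and $f=T^4$ over $\Z$. With $g=T^2+aT+b$, the top homology is $\Z[a,b]/(2a,\,a^2+2b,\,b^2)$. Its graded pieces are $\Z$, $\Z/2$, $\Z/4$, $\Z/2$. Through the universal coefficient theorem, this agrees with \cite[Table 2]{Wan22}.
\end{ex}

\subsection{Reversing the color}

The next lemma lets us assume $k\leq N/2$. For matrix factorizations over $\mathbb C$, such a symmetry is due to Wu \cite{Wu12}.

\begin{lem}
\label{lem:dual}
Let $K$ be a knot of color $k$, and let $K'$ be the same knot with the opposite orientation and color $N-k$. Identify $A_k$ with $A_{N-k}$ by exchanging $g$ and $f/g$. Up to a shift, the complexes of $K$ and $K'$ are homotopy equivalent over $A_k$.
\end{lem}

\begin{proof}
Present $K$ as the closure of a two-ended tangle, with the closing arc on the left and the base point on that arc. At the start of the tangle, insert a digon as in (F2), with the side of color $N$ on the left. Slide its second vertex along the whole tangle. The tangle is now doubled: one copy has color $N$, and the other has color $N-k$ and the opposite orientation.

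By (F3), crossings involving the first copy may be changed freely. We can therefore pull that copy to a straight arc on the left. It then forms a digon with the closing arc, and removing this digon leaves a diagram of $K'$.

All moves before this removal take place away from the base point, so they are $A_k$-linear. At a vertex with an edge of color $N$, the polynomials of the other two edges multiply to $f$. This identifies the action at the base point with the action of $A_{N-k}$ on $K'$.
\end{proof}

\subsection{Splitting over the ground ring}

\begin{thm}
\label{thm:classification}
Let $S\neq0$ be a non-negatively graded ring, let $1\leq k\leq N-1$, and let $(f,g)$ be given by a graded homomorphism $A_k\to S$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k\in\{1,N-1\}$ and $f(T+\alpha)$ is additive, where $T-\alpha$ is $g$ if $k=1$ and is $f/g$ otherwise.
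\item For every colored diagram $D$ with a base point $z$ of color $k$, we have $C_f(D)\cong\rC_{f,g}(D,z)\otimes_SB_f$ as graded complexes of $B_f$-modules.
\item For every colored diagram $D$ with base points $z,z'$ of color $k$, we have $\rC_{f,g}(D,z)\cong\rC_{f,g}(D,z')$ as graded complexes of $S$-modules.
\item For the knots $T(n,n+1)$ of color $k$ with $2\leq n\leq N$, and for all $i$, we have $H^i(C_f)\cong H^i(\rC_{f,g})^{\oplus\binom Nk}$ as ungraded $S$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). By Proposition~\ref{prop:shift} we may take $\alpha=0$. For $k=1$, (b) and (c) are Proposition~\ref{prop:additive}. The same proof works for $k=N-1$, because the identification $A_{N-1}\cong A_1$ commutes with $\tau$.

Clearly (b) implies (d). To see that (c) implies (d), let $D$ be the split union of a knot diagram $D_0$ and a circle. Reducing at the circle gives $C_f(D_0)$, while reducing at $D_0$ gives $\rC_{f,g}(D_0,z)\otimes_SB_f$.

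Now assume (d). Torus knots are invertible, so by Lemma~\ref{lem:dual} we may assume $k\leq N/2$.

Suppose that $k\geq2$. Choose a homomorphism from $S$ onto a field $F$ which kills all elements of positive degree. It sends $(f,g)$ to $(T^N,T^k)$. Apply (d) to the top homology of the trefoil and tensor with $F$. By Theorem~\ref{thm:top}, the reduced top homology becomes $F$, since $T^{2k}$ divides $T^N$. The unreduced one becomes the quotient of $A_k\otimes_RF$ by $I_2$. As $A_k\otimes_RF$ has dimension $\binom Nk$, the image of $I_2$ in it must be zero. In other words, over any $F$-algebra, the square of a monic divisor of $T^N$ of degree $k$ must divide $T^N$. But consider
\[
T^{k-1}(T-\varepsilon)\qquad\text{over}\qquad F[\varepsilon]/(\varepsilon^{N-k+1}).
\]
This polynomial divides $T^N$. If its square did, we would have $\varepsilon^{N-2k+2}=0$, which is false since $N-2k+2\leq N-k$. Hence $k=1$.

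By Proposition~\ref{prop:shift} we may now take $g=T$, so that $f=\sum_{i\geq1}b_iT^i$ with $\deg b_i=2(N-i)$. Fix $1\leq j<N$ and put $\fa=(b_1,\dots,b_j)$. By (d) and \eqref{eq:top} with $n=j+1$, the module
\[
M=B_f\big/\bigl(f^{[1]}(X),\dots,f^{[j]}(X)\bigr)
\]
is free of rank $N$ over $S/\fa$. It is therefore a quotient of $B_f/\fa B_f$, which is free of the same rank, and the quotient map is an isomorphism. So $\fa B_f$ contains
\[
f^{[j]}(X)=\sum_{i\geq j}\binom ijb_iX^{i-j}.
\]
This polynomial has degree less than $N$ in $X$, so all its coefficients lie in $\fa$. The ideal $\fa$ vanishes in degrees below $2(N-j)$. Hence $\binom ijb_i=0$ for $i>j$, and $f$ is additive by \eqref{eq:additive}.
\end{proof}

Taking $S$ concentrated in degree $0$ answers Wang's question.

\begin{cor}
\label{cor:wang}
For a ring $S\neq0$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
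\item $N=p^r$ and $pS=0$ for a prime $p$.
\item $\KR_N(L;S)\cong\rKR_N(L,z;S)\otimes_SS[X]/(X^N)$ as bigraded $S$-modules, for every pointed uncolored link $L$.
\item For every uncolored link $L$, the bigraded $S$-module $\rKR_N(L,z;S)$ is independent of $z$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (a) says that $T^N$ is additive, so it implies (b) and (c). Each of (b) and (c) implies condition (d) of Theorem~\ref{thm:classification}, the latter by the split union argument in its proof.
\end{proof}

\begin{ex}
It is not enough that the characteristic divides $N$, or even that it equals $N$. The knot $T(3,4)$ has top reduced homology $S$ when $N\geq3$. By \eqref{eq:top}, its top unreduced homology is $\F_2[X]/(X^4)$ for $N=6$ and $S=\F_2$, and it is $(\Z/4)[X]/(X^4,2X^2)$ for $N=4$ and $S=\Z/4$. Neither is free of rank $N$.
\end{ex}

Over a field we can say exactly how much of the splitting survives.

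\begin{prop}
Let $F$ be a field of characteristic $p>0$, and let $p^r$ be the largest power of $p$ dividing $N$. For every pointed link $L$, the size of every Jordan block of $x_z$ on $\KR_N(L;F)$ is divisible by $p^r$. For $L=T(N,N+1)$ there is a block of size exactly $p^r$.
\end{prop}

\begin{proof}
The coefficients of $(T+X)^N$ lie in the subring $B'$ of $B=F[X]/(X^N)$ generated by $X^{p^r}$, and $B$ is free over $B'$. By \eqref{eq:one}, the homology has the form $M\otimes_{B'}B$ for a finitely generated $B'$-module $M$. It is thus a sum of modules $F[X]/(X^{jp^r})$.

By \eqref{eq:top}, the top homology of $T(N,N+1)$ is the quotient of $F[X]$ by the elements $\binom NiX^i$ with $1\leq i\leq N$. The least such $i$ with $\binom Ni\neq0$ in $F$ is $p^r$.
\end{proof}

\subsection{Maximality of the subrings}

\begin{thm}
\label{thm:maximal}
Let $D$ be the trefoil diagram of Theorem~\ref{thm:top}, with color $1$.
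\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\Lambda\subsetneq S'\subset R_c$ is a subring, then $C_c(D)$ is not homotopy equivalent over $S'$ to $\rC_c(D,z)^{\oplus N}$.
\item If $R\subsetneq S'\subset P$ is a subring, then $C_a(D)$ is not homotopy equivalent over $S'$ to $\rC_a(D,z)^{\oplus N}$.
\end{enumerate}
Both statements hold even if the quantum grading is ignored.
\end{thm}

\begin{proof}
Let $S$ be $R_c$ or $P$. The complexes consist of free modules over the domain $S$, so every $S'$-linear map between them is linear over $S\cap\Frac(S')$. It therefore suffices to find an element of this ring which kills the reduced top homology but not the unreduced one.

(1) The group $\fS_N$ acts faithfully on $P^\tau$, and $\fS_{N-1}$ is a maximal subgroup. By Galois theory, there is no field strictly between $\Frac(\Lambda)$ and $\Frac(R_c)$. Since $R_c\cap\Frac(\Lambda)=\Lambda$, we get $\Frac(S')=\Frac(R_c)$.

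By \eqref{eq:top}, the element $c_{N-1}$ kills the reduced top homology. Suppose it kills the unreduced one, $B_c/(f_c'(X))$. Setting $c_1=\dots=c_{N-1}=0$ is then not enough to see a contradiction, so we specialize differently. Map $B_c$ to $\Z[y]$ by $X\mapsto y$ and $f_c\mapsto T(T-y)^{N-1}$ if $N\geq3$, and map it to $\Z[y]/(y^2)$ by $X\mapsto y$ and $f_c\mapsto T^2-2yT$ if $N=2$. In both cases $f_c(X)$ and $f_c'(X)$ go to zero. The image of $c_{N-1}$ is $(-y)^{N-1}$ or $-2y$ respectively, and it is nonzero. This is a contradiction.

(2) Here $\Frac(S')=\Frac(P)^G$ for a subgroup $G\subset\fS_N$. This subgroup is proper because $P\cap\Frac(R)=R$, so some transposition $(i\,j)$ is not in $G$. Choose a point of $\Z^N$ whose $i$th and $j$th coordinates agree and which has no other equal coordinates. Its $G$-orbit is free, so there is $m\in P$ which is nonzero at this point and zero on the rest of the orbit. Put
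\[
s=\Bigl(\sum_{w\in G}\sgn(w)\,w(m)\Bigr)\prod_{l<l'}(a_l-a_{l'})\in P^G.
\]
The first factor is nonzero at the chosen point, so $s$ is not divisible by $(a_i-a_j)^2$ in $P\otimes\Q$.

Let $f=\prod_l(T-a_l)$. By Theorem~\ref{thm:top}, the reduced top homology is $P/(f'(a_1))$, and $s$ kills it. The unreduced top homology is $P[X]/(f(X),f'(X))$. The substitution $X\mapsto(a_i+a_j)/2$ defines a homomorphism from this ring to $(P\otimes\Q)/(a_i-a_j)^2$, under which $s$ is nonzero.
\end{proof}

\begin{remark}
In the $U(1)^N$-equivariant theory, no subring over which the splitting holds contains all the others. Proposition~\ref{prop:shift} with $b=a_1$ gives $C_a\cong C_c\otimes_{R_c}P$ and $\rC_a\cong\rC_c\otimes_{R_c}P$. Since $P$ is graded free over $R_c[a_1]$, Theorem~\ref{thm:split} shows that $C_a$ also splits over $\Lambda[a_1]$. This ring is not contained in the maximal subring $R$.
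\end{remark}

\section{Rasmussen invariants and the subring \texorpdfstring{$\Z[h^2]$}{Z[h2]}}
\label{sec:rasmussen}

In this section $N=2$. As in \cite{KS25}, $\CKh_h$ and $\rCKh_h$ are the unreduced and reduced Khovanov complexes for the Frobenius algebra $B=\Z[h,X]/(X^2-hX)$ over $\Z[h]$, and $\Kh_h$, $\rKh_h$ are their homologies.

\begin{thm}
\label{thm:largest}
Let $S'\subset\Z[h]$ be a subring. There is a bigraded $S'$-linear isomorphism
\[
\Kh_h(K)\cong\rKh_h(K)\oplus q^2\,\rKh_h(K)
\]
for every knot $K$ if and only if $S'\subset\Z[h^2]$.
\end{thm}

The ``if'' direction is the theorem of Khovanov and Sano. For the converse we need knots with torsion of prescribed order.

\subsection{Torsion orders}

We use the following known results about knots.
\begin{enumerate}[label=(K\arabic*)]
\item After inverting $h$, the complex $\rCKh_h(K)$ is homotopy equivalent to a free $\Z[h^{\pm1}]$-module of rank one in homological degree $0$ \cite{Lee05,MTV07}. For a field $F$, the homology over $F[h]$ modulo torsion is generated in quantum degree $-s^F(K)$, where $s^F$ is the Rasmussen invariant \cite{Ras10}, \cite[Section 3.2]{KS25}. Mirroring changes the sign of $s^F$.
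\item The reduced complex of a connected sum is the tensor product over $\Z[h]$ of the reduced complexes of the summands.
\item If two knots differ by a crossing change, there are ungraded $\Z[h]$-linear chain maps in both directions between their reduced complexes such that both composites are homotopic to $\pm h$. See the proof of \cite[Theorem 1.1]{ILM21}, which builds on \cite{Ali19}.
\item There is a knot with $s^{\F_3}\neq s^\Q$; see \cite{LZ22} and \cite[Section 6]{Sch22}.
\end{enumerate}

Put $O=\Z_{(3)}[h]$. Let $t(K)$ be the submodule of $\rKh_h(K)\otimes\Z_{(3)}$ consisting of the elements killed by a power of $h$. By (K1), it is the whole $O$-torsion submodule, and it contains all the homology in nonzero homological degrees. For an integer $m\neq0$, define
\[
o_m(K):=\min\{\,j\geq0 : mh^j\,t(K)=0\,\}.
\]

\begin{prop}
\label{prop:orders}
For each $m\neq0$, the invariant $o_m$ takes every non-negative integer value.
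\end{prop}

The use of connected sums in the proof is modelled on \cite{ILM21}, where connected sums show that a related invariant $\lambda$ is unbounded.

\begin{proof}
The unknot has $o_m=0$, and by (K3) a crossing change alters $o_m$ by at most one. So it suffices to show that $o_m$ is unbounded.

By (K4), after mirroring if necessary, there is a knot $K$ with
\[
d:=\tfrac12\bigl(s^{\F_3}(K)-s^\Q(K)\bigr)\geq1.
\]
Let $C=\rCKh_h(K)\otimes\Z_{(3)}$, and let $\zeta$ be a homogeneous generator of $H(h^{-1}C)$ in quantum degree $-s^\Q(K)$. Tensor powers are taken over $O$. By the K\"unneth formula over $\Q[h]$, the image of $H(C^{\otimes n}\otimes\Q)$ in $\Q[h^{\pm1}]\,\zeta^{\otimes n}$ is $\Q[h]\,\zeta^{\otimes n}$. Hence
\begin{equation}
\label{eq:image}
\text{the image of }H(C^{\otimes n})\text{ in }O[h^{-1}]\,\zeta^{\otimes n}\text{ lies in }O\,\zeta^{\otimes n}.
\end{equation}

On the other hand, by the definition of $d$, some $y\in C^0$ reduces modulo $3$ to a cycle representing $h^{-d}\zeta$. So we can write
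\[
y=y_0+3w,
\]
where $y_0,w\in h^{-1}C^0$ and $y_0$ is a cycle representing $h^{-d}\zeta$. Choose $b\geq1$ with $h^bw\in C$, and put
\[
V=O/(h^b-3).
\]
By Eisenstein's criterion, $V$ is a discrete valuation ring with uniformizer $h$. Let $v$ be its valuation. The image $\theta$ of $y-h^bw$ in $C\otimes_OV$ becomes equal to $y_0$ after inverting $h$. Since $C\otimes_OV$ is free over $V$, it follows that $\theta$ is a cycle. Thus $\theta^{\otimes n}$ is a cycle in $C^{\otimes n}\otimes_OV$ which represents $h^{-dn}\zeta^{\otimes n}$ after inverting $h$.

Let $j=o_m(K^{\#n})$. Multiplication by $h^b-3$ on $C^{\otimes n}$ gives an exact sequence
\[
H^0(C^{\otimes n})\longrightarrow H^0(C^{\otimes n}\otimes_OV)\longrightarrow H^1(C^{\otimes n}).
\]
By (K2), the last group is killed by $mh^j$. So $mh^j[\theta^{\otimes n}]$ comes from $H^0(C^{\otimes n})$, and \eqref{eq:image} gives $mh^{j-dn}\in V$. Therefore
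\[
o_m(K^{\#n})\geq dn-v(m),
\]
which tends to infinity with $n$.
\end{proof}

\subsection{The largest subring}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
By Theorem~\ref{thm:split} and Remark~\ref{rem:khovanov}, we have
\begin{equation}
\label{eq:twisted}
\Kh_h(K)\cong\rKh_h(K)\otimes_{\Z[h]}B,
\end{equation}
where $h$ on the left corresponds to $\rho(h)=h-2X$ on the right. Since $(h-2X)^2=h^2$, this gives the splitting over $\Z[h^2]$.

Conversely, suppose that an element of $S'$ has a nonzero term $mh^k$ with $k$ odd. A graded map which commutes with that element commutes with each of its homogeneous components, and so with $s=mh^k$. By Proposition~\ref{prop:orders}, choose a knot $K$ with $o_m(K)=k$, and localize all homology groups at the prime $3$.

An element of $\rKh_h(K)^{\oplus2}$ that is killed by $s^2$ lies in $t(K)^{\oplus2}$, so it is already killed by $s$. Now choose $y\in t(K)$ with $mh^{k-1}y\neq0$. Under \eqref{eq:twisted}, $s$ acts as $mh^k-2mh^{k-1}X$ and $s^2$ acts as $m^2h^{2k}$. Hence
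\[
s\,(y\otimes1)=-2mh^{k-1}y\otimes X\neq0,\qquad s^2\,(y\otimes1)=0.
\]
So no isomorphism between $\Kh_h(K)$ and $\rKh_h(K)^{\oplus2}$ commutes with $s$.
\end{proof}

\begin{question}
\label{q:largest}
Let $N\geq3$, and let $S'\subset R_c$ be a subring over which the $U(N-1)$-equivariant homology of every knot splits. Is $S'$ contained in $\Lambda$? Theorem~\ref{thm:maximal} only treats subrings that contain $\Lambda$, and only splittings of the complex.
\end{question}

\end{document}
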